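\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\flow}{(T_t)_{t\in\RR}}

\title{King's Weak Closure Theorem for flows: a proof in one tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Weak Closure Theorem for rank-one flows, due to Janvresse, de la Rue and Ryzhikov. It takes place in a single Rokhlin tower, and consists of Markov's inequality followed by the choice of an integer of least modulus. The same argument gives the rigidity of proper factors, and extends the Weak Closure Theorem to rank-one transformations and flows preserving an infinite measure.
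\end{abstract}

\maketitle

\section{Introduction}

A transformation has rank one when all measurable sets can be approximated by unions of levels from one sequence of Rokhlin towers. Jonathan King~\cite{King} proved by coding arguments that every automorphism commuting with such a transformation is a weak limit of its powers (the Weak Closure Theorem), and that every proper factor is rigid. Valery Ryzhikov then obtained the first result by means of joinings~\cite{R93,R10}. A version for flows was published by Zeitz~\cite{Zeitz}. Janvresse, de la Rue and Ryzhikov pointed out a gap in its proof, and established both of King's theorems for flows by the joining method~\cite[Theorems~5.2 and~6.2]{JRR}. For $\ZZ^2$-actions the Weak Closure Theorem is false~\cite{DK}. Later developments are surveyed in~\cite{R20}.

The joining proof is the simplest earlier one that we know, and it has three stages. An ergodic self-joining is first approximated by averages of almost invariant pieces of off-diagonal measures. A Choice Lemma, based on compactness and ergodicity, then extracts a single sequence of pieces; this approximates the commuting automorphism $S$ on a proportion $d\ge1/2$ of the space. Finally $d$ is maximized over all such sequences, two partial approximations are glued by another use of ergodicity, and the first two stages are run again to show that nothing is left over.

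Our proof (Theorem~\ref{thm:WC}) stays in one tower. Call a shift $k$ \emph{good} if it imitates $S$ on the levels that it does not push out of the tower. By Markov's inequality, the difference between the heights of $Sx$ and $x$ is a good shift for most $x$ (Lemma~\ref{lem:bad}). Take the good shift $k$ of least modulus. If $x$ and $Sx$ both lie in the $|k|$ levels that are pushed out, their heights differ by less than $|k|$, hence by a bad shift, and this is rare. So for most $x$ the imitation is controlled at $x$ or at $Sx$, and by commutation either will do. No ergodicity, almost invariance or limit of measures is involved.

Several ingredients come from the joining proof of~\cite{R93,R10,JRR}: the decomposition into columns with identity~\eqref{eq:column}, the use of a part of the tower together with its translate by $S$, and the remark that the leftover square lies near the diagonal. Our least shift is a finite counterpart of the maximal $d$. The simplification comes from estimating an error instead of identifying a limit measure. The error is non-negative with small mean, so Markov's inequality replaces the Choice Lemma and a union bound replaces the gluing.

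The last two sections are not needed for Theorem~\ref{thm:WC}. In the first we recover the rigidity of factors (Theorem~\ref{thm:factors}). In the second we prove the Weak Closure Theorem in infinite measure (Theorem~\ref{thm:infinite}), which answers a question of E.~Roy recorded in~\cite{R11}. The answer was known for mixing transformations~\cite{RT} and for some other classes with trivial centralizer~\cite{GKSXZ,R19}; we are not aware of an earlier proof in general. The results of~\cite{JRR} on flat roofs and on $\ZZ^n$-actions are not considered here.

\section{Preliminaries and notations}

Until Section~\ref{sec:infinite}, $(X,\A,\mu)$ is a standard non-atomic probability space. A \emph{flow} is a measurable action $\flow$ of $\RR$ by automorphisms of this space.

\subsection*{Labellings}
A \emph{labelling} is a measurable map from $X$ to a finite set. Two labellings are compared by the distance
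$$ d(P,Q):=\mu\{P\ne Q\}, $$
which is unchanged when both are composed with the same automorphism.

\subsection*{Self-joinings}
A measure $\nu$ on $X\times X$ is a \emph{self-joining} of the automorphism $U$ if it is $U\times U$-invariant and projects to $\mu$ on each coordinate. A self-joining of a flow is a self-joining of every $T_t$. For the Weak Closure Theorem we need only one example: the image of $\mu$ under $x\mapsto(x,Sx)$, where $S$ is an automorphism commuting with $U$.

\section{Towers and rank-one flows}

A \emph{tower} of height $h$ for an automorphism $U$ is a family of disjoint sets $L_i=U^iE$, $0\le i<h$, of positive measure, called \emph{levels}. Their union is denoted by $H$. A labelling is \emph{adapted} to the tower if it is constant on each level and on $X\setminus H$.

\begin{definition}
\label{def:rank one}
The flow $\flow$ has rank one if there are numbers $s_j>0$ and, for each $j$, a tower of height $h_j$ for $T_{s_j}$, such that $s_jh_j\to\infty$ and the following holds. For every labelling $R$ there are labellings $R_j$, adapted to the $j$-th tower, with $d(R,R_j)\to0$.
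\end{definition}

Approximating labellings amounts to approximating their finitely many fibres. So this is~\cite[Definition~3.1]{JRR} without the conditions $s_j\to0$ and $s_j/s_{j+1}\in\ZZ$, which we shall not need. The unions $H_j$ of the towers satisfy
$$ \mu(X\setminus H_j)\to0. $$
Indeed, if $R$ takes $n$ equally likely values, then $\mu(X\setminus H_j)\le 1/n+d(R,R_j)$, because $R_j$ is constant on $X\setminus H_j$.

\subsection*{Columns and good shifts}
Fix a tower for $U$ and a self-joining $\nu$ of $U$. For $k\in\ZZ$ put
$$ Y_k:=\bigsqcup_i L_i,\qquad C_k:=\bigsqcup_i L_i\times L_{i+k}, $$
where $i$ runs over the integers such that $0\le i<h$ and $0\le i+k<h$. The \emph{columns} $C_k$ partition $H\times H$. Since $H\setminus Y_k$ consists of at most $|k|$ consecutive levels,
\begin{equation}
\label{eq:corner}
(H\setminus Y_k)\times(H\setminus Y_k)\subset\bigsqcup_{|r|<|k|}C_r .
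\end{equation}
The map $U\times U$ sends each cell $L_i\times L_{i+k}$ of $C_k$ onto the next one, so these cells have a common $\nu$-measure. We write it $w_k\,\mu(E)$, with $w_k=0$ if $C_k$ is empty. Counting cells, we get for every union of cells $Z$
\begin{equation}
\label{eq:column}
\nu(Z\cap C_k)=w_k\,\mu\{x\in Y_k:\ (x,U^kx)\in Z\}.
\end{equation}

\begin{lemma}
\label{lem:bad}
Let $\eps>0$, and let $P,Q$ be adapted labellings such that
$$ \nu\{(x,y):\ P(x)\ne Q(y)\}\le\eps^2 . $$
Call $k\in\ZZ$ \emph{good} if $\mu\bigl(Y_k\cap\{P\ne Q\circ U^k\}\bigr)\le\eps$, and \emph{bad} otherwise. Let $N$ be the union of the columns $C_k$ with $k$ bad. Then $\nu\bigl(N\cap(L_i\times X)\bigr)\le\eps\,\mu(L_i)$ for each level $L_i$. In particular, $\nu(N)\le\eps$.
\end{lemma}

\begin{proof}
Apply~\eqref{eq:column} to $Z=\{(x,y)\in H\times H: P(x)\ne Q(y)\}$ and sum over the bad $k$. This gives $\eps^2\ge\eps\sum_{k\text{ bad}}w_k$. It remains to note that $L_i\times X$ meets each column $C_k$ in at most one cell, of measure $w_k\,\mu(L_i)$.
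\end{proof}

Good shifts always exist, since $Y_k$ is empty for $|k|\ge h$.

\section{Weak Closure Theorem}

\begin{theo}[Weak Closure Theorem for flows]
\label{thm:WC}
Let $\flow$ be a rank-one flow and $S$ an automorphism commuting with it. There are integers $k_j$ such that, for all $A,B\in\A$,
$$ \mu(A\cap T_{k_js_j}B)\to\mu(A\cap SB). $$
\end{theo}

\begin{proof}
Fix a labelling $R$ and $0<\eps<1$. We show that for every large $j$ there is an integer $k$ with
\begin{equation}
\label{eq:goal}
d(R\circ S,\,R\circ T_{ks_j})\le7\eps .
\end{equation}
Consider the labelling $\bar R:=(R,R\circ S)$. For $j$ large, the $j$-th tower satisfies $\mu(X\setminus H)\le\eps$ and carries adapted labellings $P,Q$ with
\begin{equation}
\label{eq:approx}
d(P,\bar R\circ S)+d(Q,\bar R)\le\eps^2 .
\end{equation}
Then $d(P,Q\circ S)\le\eps^2$, so Lemma~\ref{lem:bad} applies with $U:=T_{s_j}$ and with $\nu$ the image of $\mu$ under $x\mapsto(x,Sx)$. \emph{Let $k$ be a good shift of least modulus.} By~\eqref{eq:corner},
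\begin{equation}
\label{eq:least}
(H\setminus Y_k)\times(H\setminus Y_k)\subset N .
\end{equation}

Put $D:=\{R\circ S\ne R\circ U^k\}$. Since $S$ and $U$ commute, the set $\{\bar R\circ S\ne\bar R\circ U^k\}$ is equal to $D\cup S^{-1}D$. As $k$ is good, \eqref{eq:approx} gives
\begin{equation}
\label{eq:overlap}
\mu\bigl(Y_k\cap(D\cup S^{-1}D)\bigr)\le\eps+\eps^2\le2\eps .
\end{equation}
By~\eqref{eq:least}, each $x\in S^{-1}D$ falls under at least one of the following cases:
\begin{itemize}
\item $x\in Y_k\cap S^{-1}D$, or $Sx\in Y_k\cap D$: measure at most $4\eps$, by~\eqref{eq:overlap};
\item $x\notin H$, or $Sx\notin H$: measure at most $2\eps$;
\item $(x,Sx)\in N$: measure at most $\eps$, by Lemma~\ref{lem:bad}.
\end{itemize}
Hence $\mu(D)=\mu(S^{-1}D)\le7\eps$, which is~\eqref{eq:goal}.

To conclude, let $(A_n)$ be a dense sequence in the measure algebra. Choose $j_1<j_2<\cdots$ so that~\eqref{eq:goal}, with $R=(\one_{A_1},\dots,\one_{A_n})$ and $\eps=2^{-n}$, has a solution for all $j\ge j_n$. Let $k_j$ be such a solution for $j_n\le j<j_{n+1}$. Then $\mu(T_{k_js_j}^{-1}A\vartriangle S^{-1}A)\to0$ for each $A=A_n$, hence for each $A\in\A$, and
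$$ \mu(A\cap T_{k_js_j}B)=\mu(T_{k_js_j}^{-1}A\cap B)\to\mu(S^{-1}A\cap B)=\mu(A\cap SB).\qedhere $$
\end{proof}

The proof uses no relation between the automorphisms $T_{s_j}$ for different $j$. Replacing them all by one transformation $T$ gives King's original theorem. The one-dimensional nature of time enters through~\eqref{eq:corner}.

\section{Rigidity of factors}

We need two standard facts. First, a flow satisfies $d(R,R\circ T_t)\to0$ as $t\to0$, for every labelling $R$. Second, a rank-one flow is ergodic. Indeed, an invariant set $A$ occupies the same proportion $\alpha_j$ of every level of the $j$-th tower, and $\alpha_j\to\mu(A)$. Every adapted labelling is at distance at least $\min(\alpha_j,1-\alpha_j)\,\mu(H_j)$ from $\one_A$, so $\mu(A)$ is $0$ or $1$.

The next lemma allows us to discard the shifts that correspond to very short times.

\begin{lemma}
\label{lem:short}
Let $\nu$ be a self-joining of a rank-one flow which vanishes on the diagonal of $X\times X$, and let $\delta>0$. There is $c>0$ such that, for all large $j$, the columns of the $j$-th tower satisfy
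$$ \sum_{|k|s_j<c}\nu(C_k)\le\delta . $$
\end{lemma}

\begin{proof}
Since the diagonal is null, a fine enough labelling $R$ satisfies $\nu\{R(x)=R(y)\}\le\delta/4$. Choose $c>0$ such that $d(R,R\circ T_t)\le1/4$ for $|t|<c$, and let $R_j$ be as in Definition~\ref{def:rank one}. If $|k|s_j<c$, then $\mu(Y_k)\ge\mu(H_j)-c/(s_jh_j)$, and this bound tends to $1$. So for $j$ large, all these $k$ satisfy
$$ \mu\bigl(Y_k\cap\{R_j=R_j\circ T_{ks_j}\}\bigr)\ge1/2 . $$
We have $\nu(C_k)=w_k\,\mu(Y_k)\le w_k$. Applying~\eqref{eq:column} to the union of the cells on which $R_j(x)=R_j(y)$, we get
$$ \sum_{|k|s_j<c}\nu(C_k)\le\sum_{|k|s_j<c}w_k\le2\,\nu\{R_j(x)=R_j(y)\}\le\frac\delta2+4\,d(R,R_j), $$
which is at most $\delta$ for $j$ large.
\end{proof}

\begin{theo}
\label{thm:factors}
Let $\flow$ be a rank-one flow, and let $\F$ be an invariant sub-$\sigma$-algebra different from $\A$ modulo $\mu$. There are integers $k_j$ such that $|k_js_j|\to\infty$ and, for all $A,B\in\F$,
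$$ \mu(A\cap T_{k_js_j}B)\to\mu(A\cap B). $$
\end{theo}

\begin{proof}
As in~\cite{JRR}, we use the relatively independent self-joining, given by
$$ \nu_0(A\times B)=\int_X\EE[\one_A|\F]\,\EE[\one_B|\F]\,d\mu . $$
If $A$ is not in $\F$ modulo $\mu$, then $\nu_0(A\times(X\setminus A))>0$. The restriction of $\nu_0$ to the complement of the diagonal is therefore a non-zero invariant measure. Its marginals are invariant and dominated by $\mu$, so by ergodicity they are multiples of $\mu$. After normalization we have a self-joining $\nu$ which vanishes on the diagonal, and such that $\one_A(x)=\one_A(y)$ $\nu$-almost everywhere for each $A\in\F$.

Fix an $\F$-measurable labelling $R$, and numbers $0<\delta<1$ and $M>0$. By the diagonal procedure that ends the proof of Theorem~\ref{thm:WC}, it is enough to find, for every large $j$, an integer $m$ with
\begin{equation}
\label{eq:goal factor}
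|m|s_j\ge M\qquad\text{and}\qquad d(R,R\circ T_{ms_j})\le2\delta .
\end{equation}
Take $c$ from Lemma~\ref{lem:short}, and set $n:=\lceil M/c\rceil$ and $\eps:=\delta/(7n)$. Let $j$ be so large that the conclusion of Lemma~\ref{lem:short} holds, that $\mu(X\setminus H_j)$ and $M/(s_jh_j)$ are at most $\eps$, and that $d(R,R_j)\le\eps^2/2$. Lemma~\ref{lem:bad} then applies with $U:=T_{s_j}$ and $P=Q=R_j$.

Among the good shifts with $|k|s_j\ge c$, let $k$ have least modulus. The set $D:=\{R\ne R\circ U^k\}$ belongs to $\F$, and $\mu(D\cap Y_k)\le2\eps$. Each $r$ with $|r|<|k|$ is bad or satisfies $|r|s_j<c$. So~\eqref{eq:corner} gives
$$ \mu(D)=\nu(D\times D)\le2\mu(D\cap Y_k)+2\mu(X\setminus H_j)+\nu(N)+\delta\le7\eps+\delta\le2\delta . $$
If $|k|s_j\ge M$, then $m=k$ satisfies~\eqref{eq:goal factor}. Otherwise $\mu(H_j\setminus Y_k)\le|k|/h_j\le\eps$, whence $\mu(D)\le4\eps$. In this case $m=nk$ satisfies~\eqref{eq:goal factor}, because $|m|s_j\ge nc\ge M$ and, by the triangle inequality, $d(R,R\circ U^{nk})\le n\,\mu(D)\le\delta$.
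\end{proof}

\section{Weak Closure Theorem in infinite measure}
\label{sec:infinite}

Now let $(X,\A,\mu)$ be a standard $\sigma$-finite measure space; automorphisms are still required to preserve $\mu$. Write $U_j=T$ in the case of a transformation $T$, and $U_j=T_{s_j}$ in the case of a flow. Rank one provides towers for the $U_j$, with levels of finite measure, such that every set $A$ of finite measure satisfies $\mu(A\vartriangle A^{(j)})\to0$ for suitable unions $A^{(j)}$ of levels of the $j$-th tower. This is all that we use.

Formulas~\eqref{eq:corner} and~\eqref{eq:column}, and the level-by-level estimate of Lemma~\ref{lem:bad}, hold with the same proofs. Only the consequence $\nu(N)\le\eps$ is lost.

\begin{theo}
\label{thm:infinite}
Let $S$ be an automorphism commuting with a rank-one transformation or flow of a $\sigma$-finite measure space. There are integers $k_j$ such that $\mu(U_j^{-k_j}A\vartriangle S^{-1}A)\to0$ for every set $A$ of finite measure.
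\end{theo}

\begin{proof}
Fix $0<\eps<1$ and sets $A_1,\dots,A_n$ of finite measure. Let $B$ be their union, and put $R:=(\one_{A_1},\dots,\one_{A_n})$ and $\bar R:=(R,R\circ S)$. The coordinates of $\bar R$ and $\bar R\circ S$ are indicators of sets of finite measure. So for $j$ large, the $j$-th tower carries adapted labellings $P,Q$ satisfying~\eqref{eq:approx}. For $j$ large we also have $\mu(S^{-1}B\setminus H)\le\eps$, and there is a union of levels $G$ with $\mu(S^{-2}B\vartriangle G)\le\eps$.

With $U:=U_j$, define $\nu$, $k$ and $D$ as in the proof of Theorem~\ref{thm:WC}. Then~\eqref{eq:least} and~\eqref{eq:overlap} hold as before. Each $x\in S^{-1}(D\cap S^{-1}B)$ falls under at least one of the following cases:
\begin{itemize}
\item $x\in Y_k\cap S^{-1}D$, or $Sx\in Y_k\cap D$: measure at most $4\eps$;
\item $x\in S^{-2}B\setminus G$, or $Sx\in S^{-1}B\setminus H$: measure at most $2\eps$;
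\item $(x,Sx)\in N\cap(G\times X)$: measure at most $\eps\,\mu(G)\le\eps\,(\mu(B)+1)$, by Lemma~\ref{lem:bad}.
\end{itemize}
Hence $\mu(D\cap S^{-1}B)\le(7+\mu(B))\,\eps$. For $1\le i\le n$, the sets $S^{-1}A_i$ and $U^{-k}A_i$ have the same finite measure, and $S^{-1}A_i\setminus U^{-k}A_i\subset D\cap S^{-1}B$. Therefore
$$ \mu(U^{-k}A_i\vartriangle S^{-1}A_i)\le2\,(7+\mu(B))\,\eps . $$
Since $\eps$ is arbitrary, the diagonal procedure applied to a dense sequence of sets of finite measure completes the proof.
\end{proof}

\end{document}
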